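\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\grad}{grad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{sta}{A}
\newtheorem*{stb}{B}
\newtheorem*{stc}{C}
\newtheorem*{std}{D}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugate loci on ellipsoids and Liouville manifolds]
{A short proof of the Itoh--Kiyohara theorem on conjugate loci
of ellipsoids and Liouville manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itoh and Kiyohara determined the singularities of the conjugate locus of a
general point on an ellipsoid with distinct axes, and on a wider class of
Liouville manifolds: they are cuspidal edges and $D_4^+$ Lagrangian
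singularities, and they occur in explicitly given directions.

We give a short proof of the whole theorem. It rests on two inequalities which
compare the conjugate distances with the first integrals of the geodesic flow.
We prove them only for generic geodesics, but with uniform constants. As a
result, the equations of the exceptional geodesics, which carry all the
singularities, never have to be integrated.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $n$, and let $\gamma_v$ be
the geodesic which leaves $p\in M$ with unit velocity $v\in U_pM$. The point
$\gamma_v(t)$, $t>0$, is {\it conjugate} to $p$ if $tv$ is a critical point of
$\Exp_p$. We number these points along each geodesic, with multiplicity. The
$k$-th ones form the {\it $k$-th conjugate locus} of $p$.

Jacobi \cite{J} stated that the first conjugate locus of a general point on a
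two-dimensional ellipsoid has four cusps. Itoh and Kiyohara proved this in
\cite{IK1} and extended it to certain Liouville surfaces in \cite{IK3}. After
their study of cut loci in higher dimensions \cite{IK2}, they obtained in
\cite{IK4} the $n$-dimensional theorem which is our subject. Pictures of the
three-dimensional case were computed by Waters and Cherrie \cite{WC}. We know
of no earlier proof of the theorem other than the one in \cite{IK4}.

To state it, we start from the ellipsoid $\sum_{j=0}^nu_j^2/a_j=1$, where
$a_0>\dots>a_n>0$. In the elliptic coordinates $\lambda_l\in[a_l,a_{l-1}]$
$(1\le l\le n)$ its metric is
\begin{equation*}
g=\sum_{l=1}^n\frac{A(\lambda_l)^2}{4}
\left|\frac{\prod_{k\ne l}(\lambda_l-\lambda_k)}
{\prod_{j=0}^n(\lambda_l-a_j)}\right|d\lambda_l^2,
\qquad A(\lambda)=\sqrt\lambda .
\end{equation*}
Any positive smooth function $A$ on $[a_n,a_0]$ defines in the same way a
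Liouville manifold $M$ (see \S2). We assume that
$\tilde A(\lambda)=(\lambda-a_n)A(\lambda)$ satisfies
\begin{equation}\label{cond}
(-1)^k\tilde A^{(k)}>0\quad\text{on }[a_n,a_0]\qquad(2\le k\le\max(n,3)).
\end{equation}
This holds for the ellipsoid. For $n\ge3$, the case considered in \cite{IK4},
it is exactly the hypothesis made there.

Fix a {\it general} point $p$, that is, one whose coordinates
$p_l=\lambda_l(p)$ satisfy $a_l<p_l<a_{l-1}$. Let $v_1,\dots,v_n$ be the
components of $v\in U_pM$ in an orthonormal frame along the coordinate lines,
and define $b_i=b_i(v)\in[p_{i+1},p_i]$ by
\begin{equation*}
\sum_{l=1}^n\frac{v_l^2}{\lambda-p_l}
=\frac{\prod_{i=1}^{n-1}(\lambda-b_i)}{\prod_{l=1}^n(\lambda-p_l)} .
\end{equation*}
Following \cite{IK4}, we consider the subsets
\begin{gather*}
C_i^+=\{b_i=p_i\},\qquad C_i^-=\{b_i=p_{i+1}\}\qquad(1\le i\le n-1),\\
\partial C_i^+=\partial C_{i-1}^-=\{b_{i-1}=b_i\}\quad(2\le i\le n-1),\qquad
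\partial C_1^+=\partial C_{n-1}^-=\emptyset
\end{gather*}
of $U_pM$. The Jacobi equation along $\gamma_v$ splits into $n-1$ scalar
equations, one for each $b_i$ (see \S3). Let $y_i(t,v)$ be the solution of the
$i$-th equation with $y_i=0$, $\dot y_i=1$ at $t=0$, and let $r_i(v)$ and
$r_i^*(v)$ be its first and second positive zeros. Put
\begin{equation*}
\Phi_i(v)=\gamma_v(r_i(v)),\qquad K_i=\Phi_i(U_pM),\qquad
\tilde K_i=\{r_i(v)v\mid v\in U_pM\}.
\end{equation*}
The theorem of Itoh and Kiyohara consists of the following statements.

\begin{sta}[Proposition~\ref{prop:order}]
The $r_i$ are finite and continuous, and $r_i$ is smooth outside
$\partial C_i^\pm$. We have $r_{n-1}\le\dots\le r_1$, and $r_{i-1}=r_i$ exactly
on $\partial C_i^+$.
\end{sta}

\begin{stb}[Theorem~\ref{thm:loci}]
$K_{n-1}$ is the first conjugate locus of $p$. If $M$ is close to a round
sphere in the sense that
\begin{equation}\label{round}
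r_1(v)<r_{n-1}^*(v)\quad\text{for all }v\in U_pM,
\end{equation}
then $K_{n-k}$ is the $k$-th conjugate locus for $1\le k\le n-1$.
\end{stb}

In the next two statements, either $i=n-1$, or $i$ is arbitrary and
\eqref{round} holds. They therefore include statement E of \cite{IK4}.

\begin{stc}[Theorem~\ref{thm:cusp}]
$\Phi_i$ is an immersion outside $C_i^+\cup C_i^-$. At each point of
$C_i^\pm\setminus\partial C_i^\pm$ its germ is a cuspidal edge, and it maps the
germ of $C_i^\pm$ diffeomorphically onto the edge.
\end{stc}

\begin{std}[Theorem~\ref{thm:d4}]
For $v\in\partial C_i^\pm$, the germ of $\Exp_p$ at $r_i(v)v$ is a $D_4^+$
Lagrangian singularity. The two sets $\tilde K_j$ through this point form the
two halves of a cone $w_1^2+w_2^2=w_3^2$. The restriction of $r_i$ to
$\partial C_i^\pm$ is smooth, and that of $\Phi_i$ is an immersion.
\end{std}

Our proof is organized around one estimate (Proposition~\ref{prop:key}): there
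is a constant $c>0$ such that, on an open dense subset of $U_pM$,
\begin{equation}\label{two}
r_{i-1}-r_i\ge c\,(b_{i-1}-b_i),\qquad\frac{\partial r_i}{\partial b_i}\ge c .
\end{equation}
Since $c$ is uniform, the behavior of the $r_i$ in the remaining directions can
be read off from that of the $b_i$, which are the eigenvalues of a fixed
quadratic form restricted to $v^\perp$. The first inequality gives A, and the
second gives both parts of C. For D, linear algebra determines the cubic form
of the singularity up to a scalar, and the first inequality says that this
scalar is not zero. This replaces the case-by-case study of Jacobi fields in
\cite[\S5]{IK2}, the separate limit arguments of \cite[\S6]{IK4}, and the
computation of the $2$-jet of $\Exp_p$ from abelian integrals in
\cite[\S7]{IK4}.

Our treatment of generic geodesics uses several ideas of Itoh and Kiyohara. The
splitting of the Jacobi equation is in \cite[Proposition~5.1]{IK2}. The two
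lemmas of \S4, the times $t_l$, their ordering, and the method of locating
$r_i$ among them by differentiating the geodesic equations and comparing signs
come from \cite{IK2} and \cite[\S\S4--6]{IK4}. We prove all of these here. What
we add is the uniform estimate \eqref{two} and the way the singularities are
deduced from it. Besides the construction of $M$, we quote only standard
results: the theorems of St\"ackel and Sturm, and the recognition of cusps and
of versal deformations. The asymptotic distribution of conjugate points, also
discussed in \cite{IK4}, is not treated.

Sections 2 and 3 describe the manifolds, their generic geodesics and their
Jacobi fields. In \S4 we turn \eqref{cond} into a lower bound for certain
integrals, and in \S5 we prove the estimate. A remark there shows that only the
cases $k=2,3$ of \eqref{cond} are really needed. Statements A, B and C are
proved in \S6, and D in \S7.

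\subsection*{Conventions and notation}
We write $\la\,,\ra$ for the metric and use it to identify vectors with
covectors. The tangent space of $U_pM$ at $v$ is identified with $v^\perp$. A
dot denotes the (covariant) derivative in $t$. The letters $c$ and $C$ stand
for positive constants which depend only on $M$ and $p$, never on $v$, and
which may change from one occurrence to the next.

\section{Liouville manifolds}

Put $P(\lambda)=\prod_{j=0}^n(\lambda-a_j)$. For $1\le l\le n$ let $f_l(x_l)$
be the periodic function which oscillates between $f_l(0)=a_l$ and $a_{l-1}$
according to
\begin{equation}\label{f}
(f_l')^2=4|P(f_l)|/A(f_l)^2 ,
\end{equation}
and let $\alpha_l/2$ be its period. The manifold $M$ is the quotient of the
torus $\prod_l\R/\alpha_l\Z$ by the group generated by the involutions
$(x_l,x_{l+1})\mapsto(-x_l,\alpha_{l+1}/2-x_{l+1})$, with the metric
\begin{equation*}
g=\sum_{l=1}^n|\chi'(\lambda_l)|\,dx_l^2,\qquad
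\lambda_l=f_l(x_l),\qquad\chi(\lambda)=\prod_{l=1}^n(\lambda-\lambda_l).
\end{equation*}
It is a smooth Riemannian manifold diffeomorphic to $S^n$, and the $x_l$ are
local coordinates on the open set $M'$ where the $\lambda_l$ are distinct
(\cite{Ki}, \cite[\S2]{IK2}). As the $\lambda_l$ interlace the $a_j$, we have
on $M'$
\begin{equation}\label{lip}
|\chi'(\lambda_l)|\ge\prod_{j=1}^{n-1}|\lambda_l-a_j|,
\qquad\text{hence}\qquad|\grad\lambda_l|\le C .
\end{equation}

Let $L$ be the symmetric endomorphism of $TM'$ which multiplies
$\partial/\partial x_l$ by $\lambda_l$; this tensor is familiar in the theory
of separation of variables \cite{Be}. For a unit vector $v$, let $L_v$ be the
endomorphism of $v^\perp$ given by $L$ followed by the orthogonal projection.
Let $b_1\ge\dots\ge b_{n-1}$ be its eigenvalues, and put
$B(\lambda)=\prod_k(\lambda-b_k)$ and $v_l=|\chi'(\lambda_l)|^{1/2}dx_l(v)$. By
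Cramer's rule,
\begin{equation}\label{cramer}
\frac{B(\lambda)}{\chi(\lambda)}=\la(\lambda-L)^{-1}v,v\ra
=\sum_l\frac{v_l^2}{\lambda-\lambda_l},\qquad\text{so}\qquad
v_l^2=\frac{B(\lambda_l)}{\chi'(\lambda_l)} .
\end{equation}
Thus on $U_pM$ the $b_i$ are those of the Introduction. They satisfy
$\lambda_{i+1}\le b_i\le\lambda_i$. In particular an eigenvalue of $L_v$ is at
most double, and $b_{i-1}=b_i$ forces both to equal $\lambda_i$.

\begin{lemma}\label{lem:lin}
Let $q\in M'$. The following hold on the sphere $U_qM$.
\begin{enumerate}
\item Let $b$ be a constant, and let $W,Z$ be vector fields on $U_qM$ whose
values at $v$ lie in $\ker(L_v-b)$. Then for $X\in v^\perp$,
\begin{equation*}
X\la(L-b)W,Z\ra=-\la X,W\ra\la Lv,Z\ra-\la X,Z\ra\la Lv,W\ra .
\end{equation*}
\item Where $b_i$ is simple, let $V_i$ be a local smooth unit eigenvector of
$L_v$ for $b_i$, and put $z_i=\la Lv,V_i\ra$. Then
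\begin{equation}\label{z}
(L-b_i)V_i=z_iv,\quad\ \chi(b_i)=-z_i^2B'(b_i),\quad\ \grad b_i=-2z_iV_i .
\end{equation}
Moreover $V_iz_i\ne0$ wherever $z_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $v$ we have $(L-b)Z=\la Lv,Z\ra v$, and differentiating $\la W,v\ra=0$
gives $\la D_XW,v\ra=-\la X,W\ra$. The same holds with $W$ and $Z$ exchanged.
Now apply the product rule.

(2) The first formula is clear, and the third follows from (1) with
$W=Z=V_i$. For the second, write $b_i-L$ in an orthonormal basis consisting of
$v$ and eigenvectors of $L_v$, and expand the determinant along the row and the
column of $V_i$, whose only possibly nonzero entry is $-z_i$. If $z_i=0$, then
$b_i$ equals some $\lambda_l$ and so $v_l=0$; hence $z_i\ne0$ on a dense set.
We may therefore differentiate the second formula along $V_i$ and cancel
$-2z_i$:
\begin{equation*}
\chi'(b_i)=B'(b_i)\,V_iz_i+\tfrac12z_i\,V_i\bigl(B'(b_i)\bigr).
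\end{equation*}
Where $z_i=0$, the number $b_i$ is a simple root of $\chi$, so $V_iz_i\ne0$.
\end{proof}

\section{Geodesics and Jacobi fields}

We call $v\in U_pM$ {\it generic} if no $b_k(v)$ is equal to an $a_j$ or a
$p_l$. Generic vectors form an open dense set, because by \eqref{cramer} each
value $B(\lambda)$ is a nonzero quadratic form in $v$. On this set the $b_k$
are simple and $z_k\ne0$. By \eqref{z} the $b_k$ are local coordinates there,
and
\begin{equation}\label{db}
V_k=-2z_k\,\partial/\partial b_k .
\end{equation}

Let $\xi_l$ be the momenta conjugate to the $x_l$, let
$2H=\sum_l\xi_l^2/|\chi'(\lambda_l)|$, and extend the $b_k$ as homogeneous
functions of degree $0$. Then \eqref{cramer} reads
\begin{equation}\label{sep}
\xi_l^2=2H\,\Theta_l(x_l),\qquad\Theta_l(x_l)=(-1)^{l-1}B(f_l(x_l)).
\end{equation}
St\"ackel's theorem says that functions $F_1,\dots,F_n$ determined by a
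nonsingular linear system $\sum_js_{lj}(x_l)F_j=\xi_l^2$ Poisson commute (see
\cite{Ki}). It applies to the coefficients of the polynomial $2HB$. Hence $B$
is constant along geodesics in $M'$, and $H,b_1,\dots,b_{n-1}$ Poisson commute
where the $b_k$ are simple.

Let $v$ be generic and $\gamma=\gamma_v$. We regard $\lambda_l$, $v_l$, $V_k$
and $z_k$ as functions of $t$ by evaluating them at $\dot\gamma(t)$. With the
convention $b_0=a_0$, $b_n=a_n$, the set $\{PB\le0\}$ is the union of the
disjoint intervals
\begin{equation*}
I_l=[\max(a_l,b_l),\,\min(a_{l-1},b_{l-1})]\qquad(1\le l\le n),
\end{equation*}
and $p_l$ is an interior point of $I_l$. By \eqref{sep}, $\lambda_l(t)$ cannot
leave $I_l$, so $\gamma$ stays in $M'$. Freeze $B$ at its value on $\gamma$.
Lagrange's interpolation formula gives $\sum_l\Theta_l/|\chi'(\lambda_l)|=1$,
that is, $2H-1=\sum_l(\xi_l^2-\Theta_l)/|\chi'(\lambda_l)|$. Each numerator
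vanishes along $\gamma$, and Hamilton's equations reduce to
\begin{equation}\label{ham}
|\chi'(\lambda_l)|\,\dot x_l=\xi_l,\qquad
|\chi'(\lambda_l)|\,\dot\xi_l=\tfrac12\Theta_l'(x_l).
\end{equation}
The zeros of $\Theta_l$ are simple by genericity. So $(x_l,\xi_l)$ runs around
a closed component of the smooth curve $\xi_l^2=\Theta_l(x_l)$, with speed
bounded below. Thus $\lambda_l$ sweeps $I_l$ back and forth indefinitely, and
$\dot\lambda_l$ vanishes only at the ends of $I_l$.

Let $t_l$ be the second positive time at which $\lambda_l=p_l$. It depends
smoothly on the generic vector $v$, and during $[0,t_l]$ the interval $I_l$ is
covered twice. Define a measure on $\bigcup_lI_l$ by
$dm=|B/P|^{1/2}d\lambda$. Since $v_l^2=\xi_l\dot x_l=|\xi_l\dot x_l|$, formulas
\eqref{f} and \eqref{sep} give, for $m$-integrable $\phi$,
\begin{equation}\label{period}
\int_0^{t_l}\phi(\lambda_l)\,v_l^2\,dt=\int_{I_l}\phi A\,dm .
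\end{equation}

We turn to Jacobi fields. We use the classical fact that first integrals
produce them; see for instance \cite{MT}.

\begin{prop}\label{prop:split}
Let $v$ be generic. Then each $V_k(t)$ is parallel along $\gamma$, and there is
a function $\kappa_k(t)$ such that $yV_k$ is a Jacobi field if and only if
$\ddot y+\kappa_ky=0$. The function $z_k(t)$ is a solution.
\end{prop}

\begin{proof}
The Hamiltonian flow of $b_k$ commutes with the geodesic flow. By \eqref{z} its
vector field projects to $-2z_kV_k$, so $Z_k=z_kV_k$ is a Jacobi field. Its
zeros are isolated, as $z_k(0)\ne0$. Let $j\ne k$. The equation $\{b_j,b_k\}=0$
says that $\la\dot Z_j,Z_k\ra-\la Z_j,\dot Z_k\ra=0$, while $\la Z_j,Z_k\ra=0$
gives the same with a plus sign. Hence $\la\dot V_j,V_k\ra=0$. As $\dot V_j$ is
also orthogonal to $V_j$ and $\dot\gamma$, it vanishes. The Jacobi equation for
$Z_k$ now shows that $R(V_k,\dot\gamma)\dot\gamma$ is a multiple $\kappa_kV_k$
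of $V_k$.
\end{proof}

Now let $v\in U_pM$ be arbitrary, and let $\Pi$ denote parallel transport from
$p$ along $\gamma_v$. Write the Jacobi field with $J(0)=0$,
$\dot J(0)=X\in v^\perp$ as $J(t)=\Pi\,Y(t,v)X$. The endomorphism $Y(t,v)$ of
$v^\perp$ is smooth in $(t,v)$. By Proposition~\ref{prop:split} it is symmetric
and commutes with $L_v$ for generic $v$, and therefore for all $v$.

Suppose that $b_{i-1}=b_i\ (=p_i)$ at $v_0$. For $v$ near $v_0$, the
eigenvectors of $L_v$ for $b_{i-1}$ and $b_i$ span a plane $E_v$ which depends
smoothly on $v$. In a smooth orthonormal frame of $E_v$, the restrictions of
$L_v-p_i$ and $Y(t,v)$ are symmetric $2\times2$ matrices $\hat L(v)$ and
$\hat Y(t,v)$, which we also regard as bilinear forms. Note that
$\hat L(v_0)=0$. Let $z$ be the orthogonal projection of $Lv_0$ to $E=E_{v_0}$.

\begin{lemma}\label{lem:double}
We have $z\ne0$, and for $X,W,Z\in E$,
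\begin{equation}\label{dL}
(X\hat L)(W,Z)=-\la X,W\ra\la z,Z\ra-\la X,Z\ra\la z,W\ra .
\end{equation}
The traceless part of $X\hat L$ is nonzero if $X\ne0$. There are smooth
functions $\alpha(t,v)$, $\beta(t,v)$, defined for $v$ near $v_0$, such that
\begin{equation}\label{ab}
\hat Y=\alpha\,\mathrm{Id}+\beta\hat L .
\end{equation}
\end{lemma}

\begin{proof}
If $z=0$, then $E$ is an eigenspace of $L$, whose eigenvalues at $p$ are
simple; so $z\ne0$. Formula \eqref{dL} is Lemma~\ref{lem:lin}(1). For $X\ne0$
the quadratic form $\la X,\cdot\ra\la z,\cdot\ra$ is neither zero nor definite,
so its traceless part is not zero. Consequently the two entries
$\ell_1,\ell_2$ of the traceless part of $\hat L$ belong to a coordinate system
centered at $v_0$. Let $h_1,h_2$ be the corresponding entries for $\hat Y$. The
equation $[\hat Y,\hat L]=0$ reads $h_1\ell_2=h_2\ell_1$. So $h_1$ vanishes on
$\{\ell_1=0\}$, which gives $h_1=\beta\ell_1$ with $\beta$ smooth, and then
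$h_2=\beta\ell_2$.
\end{proof}

It follows that, for every $v$, the map $Y(t,v)$ acts on $\ker(L_v-b_k)$ as a
scalar. This scalar is the function $y_k(t,v)$ of the Introduction. It is
smooth where $b_k$ is simple, and in the situation of Lemma~\ref{lem:double},
\begin{equation}\label{yab}
y_k=\alpha+\beta\,(b_k-p_i)\qquad(k=i-1,\,i).
\end{equation}
So $y_k$ and $\dot y_k$ are continuous everywhere. The zeros of $y_k$ in $t$
are simple, since they are zeros of a nontrivial Jacobi field. Hence $r_k$ and
$r_k^*$ are continuous maps $U_pM\to(0,\infty]$, and $r_k$ is smooth where it
is finite and $b_k$ is simple.

\begin{lemma}\label{lem:sturm}
Let $v$ be generic. Then $r_i<\infty$ and $z_i(r_i)\ne0$. For each $l$ we have
$\lambda_l(t)\ne b_i$ on the closed interval between $t_l$ and $r_i$.
\end{lemma}

\begin{proof}
The number $b_i$ belongs to exactly one $I_l$, as an end point, and only this
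$l$ needs to be considered. By \eqref{z}, $z_i(t)=0$ if and only if
$\lambda_l(t)=b_i$. So $z_i$ has infinitely many positive zeros
$s_1<s_2<\cdots$, and $s_1<t_l<s_2$. As $z_i(0)\ne0=y_i(0)$, Sturm's separation
theorem gives $s_1<r_i<s_2$.
\end{proof}

\section{The monotonicity condition}

In this section and the next, $v$ is generic. A {\it test function} is a real
rational function $\phi$ which is bounded at infinity and has poles only among
$b_1,\dots,b_{n-1}$. Let $(A\phi)_{\rm reg}$ be the smooth function on
$[a_n,a_0]$ obtained from $A\phi$ by subtracting its principal parts at the
poles, and put
\begin{equation*}
\mu(\phi)=\int(A\phi)_{\rm reg}\,dm .
\end{equation*}

\begin{lemma}\label{lem:flat}
We have $\int dm=\pi$ and $\int(\lambda-b_k)^{-1}dm=0$ for $1\le k\le n-1$. In
particular $\mu(\phi)=\int A\phi\,dm$ if the poles of $\phi$ are simple.
\end{lemma}

\begin{proof}
Take the branch of $\sqrt{PB}$ outside $\bigcup_lI_l$ which is asymptotic to
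$\lambda^n$. On the upper side of $I_l$ it equals
$\sqrt{-1}\,(-1)^{l-1}|PB|^{1/2}$, and $(-1)^{l-1}$ is the sign of $B$ there.
Let $G$ be a polynomial of degree at most $n-1$. Integrating $G/\sqrt{PB}$ over
a large circle and shrinking the contour onto the intervals, we find that
$\int(G/B)\,dm$ is $\pi$ times the coefficient of $\lambda^{n-1}$ in $G$. Take
$G=B$ and $G=B/(\lambda-b_k)$.
\end{proof}

Let $J=(j_1,\dots,j_k)$, $k\ge1$, be a list of indices from $\{1,\dots,n\}$.
Repetitions are allowed, except that $n$ may occur only once. Since $b_n=a_n$,
\begin{equation*}
\phi_J(\lambda)=\frac{\lambda-a_n}{(b_{j_1}-\lambda)\cdots(b_{j_k}-\lambda)}
\end{equation*}
is a test function. Its sign inside $I_l$ is $(-1)^s$, where $s$ is the number
of entries of $J$ which are $\ge l$. The condition \eqref{cond} enters the
proof only through the next lemma.

\begin{lemma}\label{lem:pos}
If $2\le k\le\max(n,3)$, then $\mu(\phi_J)\ge c$. If $k=1$, then
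$\mu(\phi_J)\ge-C$.
\end{lemma}

\begin{proof}
In terms of divided differences, Newton's interpolation formula reads
\begin{equation*}
\tilde A(\lambda)=G(\lambda)+\tilde A[\lambda,b_{j_1},\dots,b_{j_k}]\,
(\lambda-b_{j_1})\cdots(\lambda-b_{j_k}),
\end{equation*}
where $G$ is a polynomial of degree less than $k$. If $n$ occurs in $J$, then
$G(b_n)=\tilde A(a_n)=0$. Hence $G/\prod_s(b_{j_s}-\lambda)$ is the sum of the
principal parts of $A\phi_J$, and
\begin{equation*}
(A\phi_J)_{\rm reg}(\lambda)=(-1)^k\tilde A[\lambda,b_{j_1},\dots,b_{j_k}]
=(-1)^k\tilde A^{(k)}(\theta)/k!
\end{equation*}
for some $\theta=\theta(\lambda)\in[a_n,a_0]$. Now use \eqref{cond} and
$\int dm=\pi$.
\end{proof}

\section{A uniform estimate for the zeros of Jacobi fields}

For a time $T>0$ and a test function $\phi$, put
\begin{equation*}
\sigma_l(\phi)=\int_{t_l}^T\phi(\lambda_l)\,v_l^2\,dt,\qquad
N(\phi)=\mu(\phi)+\sum_{l=1}^n\sigma_l(\phi).
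\end{equation*}
If the poles of $\phi$ are simple, then $\phi B$ is a polynomial of degree at
most $n-1$. The integrands
$\phi(\lambda_l)v_l^2=(\phi B)(\lambda_l)/\chi'(\lambda_l)$ are then smooth,
and their sum is $\phi(\infty)$ by Lagrange's formula. So \eqref{period} and
Lemma~\ref{lem:flat} give
\begin{equation}\label{simple}
N(\phi)=T\phi(\infty)\qquad\text{if the poles of $\phi$ are simple.}
\end{equation}

\begin{lemma}\label{lem:t}
$t_n<t_{n-1}<\dots<t_1$.
\end{lemma}

\begin{proof}
Suppose that $t_k\le t_{k+1}$, and take $T=t_k$. We can choose signs
$\epsilon_1,\dots,\epsilon_n$ with $\epsilon_l(T-t_l)\ge0$, $\epsilon_k=1$ and
$\epsilon_{k+1}=-1$. Put $\epsilon_{n+1}=1$, and let $J$ list the $j$ with
$\epsilon_j\ne\epsilon_{j+1}$. It has between $2$ and $n$ entries. The sign of
$\phi_J$ on $I_l$ is $\epsilon_l$, so all $\sigma_l(\phi_J)\ge0$, and
$N(\phi_J)>0$ by Lemma~\ref{lem:pos}. But $N(\phi_J)=0$ by \eqref{simple}.
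\end{proof}

From now on we fix $i$ and take $T=r_i$. By Lemma~\ref{lem:sturm}, $N(\phi)$ is
then also defined when $\phi$ has a multiple pole at $b_i$. Put
$e_k(\lambda)=(\lambda-b_i)^{-k}$.

\begin{lemma}\label{lem:der}
$\displaystyle N(e_2)=0$ and
$\displaystyle N(e_3)=-\frac{2}{3z_i(r_i)^2}\,\frac{\partial r_i}{\partial b_i}$.
\end{lemma}

\begin{proof}
Write $\partial=\partial/\partial b_i$. We claim that for $k\ge1$,
\begin{equation}\label{rec}
\partial N(e_k)=(k-\tfrac12)N(e_{k+1})
+\partial r_i\cdot\la(L-b_i)^{-k}\dot\gamma,\dot\gamma\ra\big|_{t=r_i}.
\end{equation}
By \eqref{z} we have $(L-b_i)^{-1}\dot\gamma=V_i/z_i$ at $t=r_i$, so the inner
product is $0$ for $k=1$ and $z_i(r_i)^{-2}$ for $k=2$. Since $N(e_1)=0$ for
all generic $v$, the claim implies the lemma.

To prove \eqref{rec}, apply $\partial$ to $\xi_l^2=\Theta_l(x_l)$ at fixed $t$
and use \eqref{ham}:
\begin{equation*}
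\dot x_l\,\partial\xi_l-\dot\xi_l\,\partial x_l
=-\tfrac12e_1(\lambda_l)\,v_l^2 .
\end{equation*}
As $v_l^2=\xi_l\dot x_l$, and $\partial e_k=ke_{k+1}$ at fixed $\lambda$, it
follows that
\begin{equation*}
\partial\bigl(e_k(\lambda_l)v_l^2\bigr)
=(k-\tfrac12)\,e_{k+1}(\lambda_l)v_l^2
+\frac{d}{dt}\bigl(e_k(\lambda_l)\,\xi_l\,\partial x_l\bigr).
\end{equation*}
Therefore
\begin{equation*}
\partial\sigma_l(e_k)=(k-\tfrac12)\sigma_l(e_{k+1})
+\Bigl[e_k(\lambda_l)\,\xi_l\,(\partial x_l+\dot x_l\,\partial\tau)
\big|_{t=\tau}\Bigr]_{\tau=t_l}^{\tau=r_i}.
\end{equation*}
At $\tau=t_l$ the bracket vanishes, because $\lambda_l(t_l)=p_l$ and so
$x_l(t_l)$ is locally independent of $v$. At $\tau=r_i$ we have
$\partial x_l=0$, because the Jacobi field $\partial\gamma$ is a multiple of
$y_iV_i$ by \eqref{db}. What remains of the bracket is
$e_k(\lambda_l)v_l^2\,\partial r_i$, and its sum over $l$ is the last term of
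\eqref{rec}.

Finally, $h_k=(Ae_k)_{\rm reg}$ is the divided difference
$A[\lambda,b_i,\dots,b_i]$ with $k$ copies of $b_i$. So
$\partial h_k=kh_{k+1}$, and $e_1h_k-h_{k+1}$ is a constant multiple of $e_1$.
The density of $m$ vanishes like a square root at the moving end point $b_i$,
so we may differentiate under the integral sign, with
$\partial(dm)=-\frac12e_1\,dm$. Lemma~\ref{lem:flat} then gives
$\partial\mu(e_k)=(k-\frac12)\mu(e_{k+1})$, which proves \eqref{rec}.
\end{proof}

\begin{prop}\label{prop:key}
For all generic $v$ and $1\le i\le n-1$ we have $r_i\le C$ and
\begin{equation*}
t_i-r_i\ge c\,(p_i-b_i),\qquad r_i-t_{i+1}\ge c\,(b_i-p_{i+1}),\qquad
\frac{\partial r_i}{\partial b_i}\ge c .
\end{equation*}
\end{prop}

\begin{proof}
Put $\psi_0=\phi_{(i,i)}$ and $\psi_j=\phi_{(i,i,j)}$ for $1\le j\le n$. Inside
$I_l$, the function $\psi_j$ is negative if $l\le j$ and positive if $l>j$. We
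have $\psi_i=-e_2-(b_i-a_n)e_3$, while for $j\ne i$ the function $\psi_j$ is a
linear combination of $e_2$ and the $(\lambda-b_k)^{-1}$, $1\le k\le n-1$. By
\eqref{simple} and Lemma~\ref{lem:der},
\begin{equation}\label{master}
\mu(\psi_j)+\sum_{l=1}^n\sigma_l(\psi_j)=
\begin{cases}
0&(j\ne i),\\[1mm]
\dfrac{2(b_i-a_n)}{3z_i(r_i)^2}\,\dfrac{\partial r_i}{\partial b_i}&(j=i),
\end{cases}
\end{equation}
and $\mu(\psi_j)\ge c$ by Lemma~\ref{lem:pos}. We use this identity three
times.

{\it Step 1: the position of $r_i$.} Put $t_0=\infty$, $t_{n+1}=0$, and choose
$j$ with $t_{j+1}\le r_i\le t_j$. By Lemma~\ref{lem:t}, all
$\sigma_l(\psi_j)\ge0$. So \eqref{master} forces $j=i$. Thus
\begin{equation*}
t_{i+1}\le r_i\le t_i,\qquad\sigma_l(\psi_i)\ge0\quad(1\le l\le n).
\end{equation*}
The function $\phi_{(i)}$ has the same signs as $\psi_i$. Hence \eqref{simple}
and Lemma~\ref{lem:pos} give $-r_i=N(\phi_{(i)})\ge\mu(\phi_{(i)})\ge-C$.

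{\it Step 2: the distance from $r_i$ to $t_i$ and $t_{i+1}$.} Let $(l,j)$ be
$(i,i-1)$ or $(i+1,i+1)$, and put $\delta=|p_l-b_i|$. The functions $\psi_j$
and $\psi_i$ have the same sign on all the intervals except $I_l$. So
$\sigma_k(\psi_j)\ge0$ for $k\ne l$, and \eqref{master} gives
\begin{equation}\label{big}
|\sigma_l(\psi_j)|\ge c .
\end{equation}
Let $d>0$ be the distance from $p_l$ to $\{a_0,\dots,a_n\}$. By \eqref{lip}
there is $\varepsilon>0$, independent of $v$, such that
$|\lambda_l(t)-p_l|\le\frac12\min(\delta,d)$ for
$|t-t_l|\le\varepsilon\delta$. For these $t$, again by \eqref{lip},
\begin{equation}\label{window}
\delta/2\le|\lambda_l-b_i|\le2\delta,\qquad\lambda_l-a_n\ge c,\qquad
c\le|\chi'(\lambda_l)|\le C .
\end{equation}
Now $(\lambda-b_i)\psi_jB$ is a polynomial with bounded coefficients. So for
these $t$ the integrand $(\psi_jB)(\lambda_l)/\chi'(\lambda_l)$ of
$\sigma_l(\psi_j)$ is at most $C/\delta$ in absolute value. Thus either
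$|r_i-t_l|>\varepsilon\delta$, or \eqref{big} gives $C|r_i-t_l|/\delta\ge c$.
After decreasing $\varepsilon$, we have $|r_i-t_l|\ge\varepsilon\delta$ in both
cases.

{\it Step 3: the derivative.} Take the $l\in\{i,i+1\}$ for which $\delta$ is
smaller. By Step 2, the range of integration of $\sigma_l(\psi_i)$ contains an
interval of length $\varepsilon\delta$ on which \eqref{window} holds. On that
interval $|B(\lambda_l)/(\lambda_l-b_i)|\ge|B'(b_i)|-C\delta$. The integrand
has constant sign, and its absolute value is
$(\lambda_l-a_n)|B(\lambda_l)|\,|\lambda_l-b_i|^{-3}|\chi'(\lambda_l)|^{-1}$.
Hence
\begin{equation*}
\sigma_l(\psi_i)\ge c\,\max\bigl(|B'(b_i)|/\delta-C,\ 0\bigr).
\end{equation*}
Adding $\mu(\psi_i)\ge c$ and the remaining nonnegative terms, we obtain from
\eqref{master}
\begin{equation}\label{almost}
\frac{\partial r_i}{\partial b_i}\ge c\,z_i(r_i)^2\,\frac{|B'(b_i)|}{\delta}.
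\end{equation}
The Wronskian of $z_i$ and $y_i$ is constant, so
$z_i(0)=z_i(r_i)\dot y_i(r_i)$. Here $|\dot y_i(r_i)|\le C$ by compactness,
since $r_i\le C$. As $p_l$ is the nearest of the distinct numbers $p_k$ to
$b_i$, formula \eqref{z} at $t=0$ yields
\begin{equation*}
z_i(r_i)^2\,|B'(b_i)|\ge c\,z_i(0)^2\,|B'(b_i)|
=c\prod_{k=1}^n|b_i-p_k|\ge c\,\delta .
\end{equation*}
Together with \eqref{almost}, this completes the proof.
\end{proof}

\begin{remark}
Statements A--D remain true if \eqref{cond} is assumed only for $k=2,3$.
Indeed, larger $k$ were used only in Lemma~\ref{lem:t}, which can be recovered
as follows. The functions $A_s=(1-s)\sqrt\lambda+sA$, $0\le s\le1$, satisfy the
weaker condition. In the coordinates $x_l$ belonging to the constant function
$1$, their metrics are $\sum_lA_s(\lambda_l)^2|\chi'(\lambda_l)|\,dx_l^2$. If
we keep the initial point and the initial components $v_l$ fixed, the times
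$t_l$ depend continuously on $s$, and they are strictly ordered for $s=0$. At a
first $s$ where this fails we would have $t_n\le\dots\le t_1$ and some
$t_k=t_{k+1}$. In the proof of Lemma~\ref{lem:t} we could then take
$\epsilon_l=-1$ for $l<k$ and $\epsilon_l=1$ for $l>k+1$. The list $J$ would
have two or three entries, and the same contradiction would result.
\end{remark}

\section{The conjugate locus and its cuspidal edges}

We now return to arbitrary $v\in U_pM$.

\begin{prop}\label{prop:order}
The functions $r_i$ are finite and continuous, and $r_i$ is smooth outside
$\partial C_i^\pm$. For $2\le i\le n-1$,
\begin{equation}\label{gap}
r_{i-1}-r_i\ge c\,(b_{i-1}-b_i)\quad\text{on }U_pM,
\end{equation}
and $r_{i-1}(v)=r_i(v)$ if and only if $v\in\partial C_i^+$.
\end{prop}

\begin{proof}
For generic $v$, Proposition~\ref{prop:key} gives $r_i\le C$, and \eqref{gap}
is the sum of its bounds for $r_{i-1}-t_i$ and $t_i-r_i$. Both inequalities
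extend to all $v$ by the continuity shown in \S3. Smoothness was also shown
there, as $b_i$ is simple outside $\partial C_i^\pm$. Finally, if
$b_{i-1}=b_i$, then $y_{i-1}=y_i$ by \eqref{yab}.
\end{proof}

For the higher conjugate loci we also have to compare the second zeros.

\begin{lemma}\label{lem:second}
$r_k^*\ge r_{n-1}^*$ for all $k$.
\end{lemma}

\begin{proof}
Otherwise $r_k^*<r_{n-1}^*$ for some generic $v$ and some $k<n-1$. Since
$r_{n-1}<r_k$, the function $y_{n-1}$ has no zero in an open interval
$\mathcal I\supset[r_k,r_k^*]$. The point $\gamma_v(s)$ is general except for
isolated values of $s$. Choose $s\in\mathcal I$ such that it is general, and so
close to $r_k$ that a nontrivial solution of $\ddot y+\kappa_ky=0$ vanishing at
$s$ has its next zero $s'$ in $\mathcal I$. By Proposition~\ref{prop:order},
applied at the point $\gamma_v(s)$, a nontrivial solution of
$\ddot y+\kappa_{n-1}y=0$ vanishing at $s$ vanishes again in $(s,s']$. By
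Sturm's theorem $y_{n-1}$ has a zero in $[s,s']$, a contradiction.
\end{proof}

\begin{thm}\label{thm:loci}
Suppose that $i=n-1$ or that \eqref{round} holds. Then $K_i$ is the $(n-i)$-th
conjugate locus of $p$, and for every $v$,
\begin{equation}\label{alone}
y_k(r_i(v),v)\ne0\quad\text{whenever}\quad b_k(v)\ne b_i(v).
\end{equation}
\end{thm}

\begin{proof}
Counted with multiplicity, the conjugate times along $\gamma_v$ are the
positive zeros of $y_1,\dots,y_{n-1}$. By Proposition~\ref{prop:order} the
first zeros satisfy $r_{n-1}\le\dots\le r_1$, and $r_k=r_i$ only if $b_k=b_i$.
All the second zeros exceed $r_i$. This is clear for $i=n-1$, and otherwise it
follows from \eqref{round} and Lemma~\ref{lem:second}.
\end{proof}

A {\it cuspidal edge} is a map germ $\R^{n-1}\to\R^n$ which becomes
$(s,w)\mapsto(s^3,s^2,w)$, $w\in\R^{n-2}$, after changes of coordinates in the
source and the target. We use the following criterion for the Whitney--Morin
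cusp \cite[Theorem~A.1]{SUY}. Let $f\colon\R^n\to\R^n$ be a germ of corank one,
let $\Delta=\det df$, and let $\eta$ be a vector field which spans $\ker df$
along $\{\Delta=0\}$. If at the base point
\begin{equation}\label{morin}
\eta\Delta=0,\qquad\eta\eta\Delta\ne0,\qquad d\Delta\wedge d(\eta\Delta)\ne0,
\end{equation}
then $f=(w_1^3+w_1w_2,w_2,\dots,w_n)$ in suitable coordinates. The last
condition in \eqref{morin} follows from the other two when $d\Delta\ne0$.

\begin{thm}\label{thm:cusp}
Suppose that \eqref{alone} holds at $v_0$. If $v_0\notin C_i^+\cup C_i^-$, then
$\Phi_i$ is an immersion at $v_0$. If
$v_0\in C_i^\pm\setminus\partial C_i^\pm$, then the germ of $\Phi_i$ at $v_0$
is a cuspidal edge, and it maps the germ of $C_i^\pm$ diffeomorphically onto
the edge.
\end{thm}

\begin{proof}
In both cases $b_i$ is simple near $v_0$, and by \eqref{z} the set
$C_i^+\cup C_i^-$ is given there by $z_i=0$. By \eqref{db} and
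Proposition~\ref{prop:key},
\begin{equation}\label{Vr}
-z_i\,V_ir_i\ge c\,z_i^2
\end{equation}
for generic $v$, hence for all $v$ near $v_0$. So $V_ir_i\ne0$ where $z_i\ne0$.
At a point where $z_i=0$, the function $z_i$ has a simple zero along the
integral curve of $V_i$, by Lemma~\ref{lem:lin}(2). Then \eqref{Vr} forces
$V_ir_i$ to have a simple zero as well: $V_ir_i=0$ and $V_iV_ir_i\ne0$.

Let $f(t,v)=\Exp_p(tv)$. Then $df(\partial_t)=\dot\gamma_v$ and
$df(X)=\Pi\,YX$ for $X\in v^\perp$. By \eqref{alone}, near $(r_i(v_0),v_0)$ the
Jacobian $\Delta$ is a nonvanishing function times $t-r_i(v)$, and $\eta=V_i$
spans the kernel of $df$ along $\{\Delta=0\}$. The map $\Phi_i$ is the
restriction of $f$ to this hypersurface. It is an immersion exactly where
$\eta$ is transverse to the hypersurface, that is, where $V_ir_i\ne0$, or
equivalently $z_i\ne0$.

If $z_i(v_0)=0$, the first paragraph shows that \eqref{morin} holds. In the
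normal form the critical set is $w_2=-3w_1^2$, and on it $f$ is the cuspidal
edge $(-2w_1^3,-3w_1^2,w_3,\dots,w_n)$. The set $C_i^\pm$, where $\Phi_i$ is
not an immersion, corresponds to $w_1=0$.
\end{proof}

By Theorem~\ref{thm:loci}, this proves C. For $n=2$ the set $C_1^+\cup C_1^-$
consists of four points, which give the four cusps of Jacobi's statement.

\section{Points of double conjugacy}

\subsection{Recognizing the $D_4^+$ singularity}
Let $\Lambda\subset T^*M$ be a germ of Lagrangian submanifold, and let
$f\colon\Lambda\to M$ be the projection. A function $F(u,q)$ is a
{\it generating family} of $\Lambda$ if $0$ is a regular value of $F_u$ and
$(u,q)\mapsto(q,F_q)$ maps $\{F_u=0\}$ onto $\Lambda$. The germ $f$ is a
{\it $D_4^+$ Lagrangian singularity} if it is Lagrangian equivalent to the germ
with the generating family
\begin{equation*}
u_1^3+u_1u_2^2+q_1u_1+q_2u_2+q_3u_2^2\qquad(q\in\R^n).
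\end{equation*}
We use the following standard fact from Arnold's theory \cite{AGV}. The germ
$u_1^3+u_1u_2^2$ is $3$-determined, and its Jacobian ideal contains all germs
vanishing to order three. If $F(\cdot,0)$ is equivalent to this germ, and if
$1$ and the $F_{q_j}(\cdot,0)$ span the space of function germs modulo the
Jacobian ideal of $F(\cdot,0)$, then $F$ is a versal deformation and generates
a $D_4^+$ Lagrangian singularity.

We restate this in terms of the intrinsic second derivative of $f$. Let $E$ be
the kernel of $df$ at the base point. Its elements are vertical vectors, and so
are covectors on $M$. As $\Lambda$ is Lagrangian, they form the annihilator of
the image of $df$. For $W,Z\in E$ and a tangent vector $X$ of $\Lambda$, extend
$W$ to a vector field and put
\begin{equation*}
Q_X(W,Z)=Z\bigl(\nabla_X\,df(W)\bigr).
\end{equation*}
This depends neither on the connection, since $df(W)$ vanishes at the base
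point, nor on the extension, since $Z$ annihilates the image of $df$.

\begin{lemma}\label{lem:crit}
Suppose that $\dim E=2$. Then each $Q_X$ is a symmetric form on $E$, and for
$X\in E$ the expression $Q_X(W,Z)$ is symmetric in all three arguments. The
germ $f$ is a $D_4^+$ Lagrangian singularity provided that
\begin{enumerate}
\item the cubic form $Q_X(X,X)$ on $E$ is the product of a nonzero linear form
and a definite quadratic form, and
\item every symmetric form on $E$ equals $Q_X$ for some tangent vector $X$ of
$\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates $q_j$ on $M$, with momenta $u_j$, such that $dq_1$ and $dq_2$
span $E$. After a translation, which changes neither $Q$ nor the Lagrangian
equivalence class, the base point is $q=u=0$. Then $(u_1,u_2,q_3,\dots,q_n)$
are coordinates on $\Lambda$, and there is a function $S$ of them with
\begin{equation*}
dS=-q_1\,du_1-q_2\,du_2+\sum_{j\ge3}u_j\,dq_j,\qquad S(0)=0 .
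\end{equation*}
So $f=(-S_{u_1},-S_{u_2},q_3,\dots,q_n)$, and $F=S+q_1u_1+q_2u_2$ is a
generating family. The functions $S_{u_1}$, $S_{u_2}$ and their differentials
vanish at $0$, and
\begin{equation*}
Q_X(\partial_{u_a},\partial_{u_b})=-XS_{u_au_b}\qquad(a,b=1,2).
\end{equation*}
This proves the symmetry. By (1), the $3$-jet of $F(\cdot,0)$ is
$u_1(u_1^2+u_2^2)$ after a linear change of variables. We may therefore check
versality modulo terms of order three. The functions $1,F_{q_1},F_{q_2}$ span
the terms of degree at most one. At $q=0$, the quadratic parts of
$F_{u_1},F_{u_2},F_{q_3},\dots,F_{q_n}$ are the forms $-\frac12Q_X$, where $X$
runs through the coordinate vectors of $\Lambda$. By (2) they span all
quadratic forms.
\end{proof}

\subsection{The exponential map at a double conjugate point}
The image $\Lambda$ of $T_p^*M$ under the time-one geodesic flow is Lagrangian.
We parametrize it by $(t,v)\mapsto t\dot\gamma_v(t)$, so that its projection is
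$f(t,v)=\Exp_p(tv)$.

\begin{thm}\label{thm:d4}
Let $v_0\in\partial C_i^+=\partial C_{i-1}^-$ satisfy \eqref{alone}, and put
$\tau=r_i(v_0)$. Then the germ of $\Exp_p$ at $\tau v_0$ is a $D_4^+$
Lagrangian singularity. In suitable coordinates $(w_1,\dots,w_n)$ centered at
$\tau v_0$,
\begin{equation*}
\tilde K_i=\Bigl\{w_3=-\sqrt{w_1^2+w_2^2}\Bigr\},\qquad
\tilde K_{i-1}=\Bigl\{w_3=\sqrt{w_1^2+w_2^2}\Bigr\}.
\end{equation*}
Near $v_0$, the set $\partial C_i^+$ is a submanifold of codimension two, on
which $r_i$ is smooth and $\Phi_i$ is an immersion.
\end{thm}

\begin{proof}
We use the notation of Lemma~\ref{lem:double}. Put $\rho=\dot y_i(\tau,v_0)$,
which is negative because $\tau$ is the first positive zero of $y_i$.

We first show that $\beta(\tau,v_0)>0$. Near $(\tau,v_0)$ we have
$\dot y_{i-1}\le\rho/2$. For generic $v$ near $v_0$, formula \eqref{yab}, the
mean value theorem and \eqref{gap} give
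\begin{equation*}
\beta(r_i,v)\,(b_{i-1}-b_i)=y_{i-1}(r_i,v)
\ge\tfrac12|\rho|\,(r_{i-1}-r_i)\ge\tfrac12|\rho|\,c\,(b_{i-1}-b_i).
\end{equation*}
Divide by $b_{i-1}-b_i$ and let $v\to v_0$.

By \eqref{alone}, the kernel of $df$ at $(\tau,v_0)$ is the plane $E=E_{v_0}$.
A vector $Z\in E$ corresponds to the covector
$\tau\,\Pi\,\dot YZ=\tau\rho\,\Pi Z$. Since $df(W)=\Pi\,YW$, we obtain
\begin{equation*}
Q_X=\tau\rho\,X\hat Y
\end{equation*}
for every tangent vector $X$ at $(\tau,v_0)$. By \eqref{ab} and
$\hat L(v_0)=0$,
\begin{equation*}
\partial_t\hat Y=\rho\,\mathrm{Id},\qquad
X\hat Y=(X\alpha)\,\mathrm{Id}+\beta\,X\hat L\quad(X\in E).
\end{equation*}
As $\rho\beta\ne0$, Lemma~\ref{lem:double} shows that $X\mapsto X\hat Y$ is
injective on $\R\partial_t\oplus E$. It is thus an isomorphism of this space
onto the space of symmetric forms on $E$. This is condition (2) of
Lemma~\ref{lem:crit}.

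Given $X\in E$, take a unit vector $W\in E$ orthogonal to $X$. The symmetry in
Lemma~\ref{lem:crit} gives $(X\hat Y)(W,W)=(W\hat Y)(X,W)$, which by \eqref{dL}
reads $X\alpha=-\beta\la z,X\ra$. Hence
\begin{equation*}
Q_X(X,X)=-3\tau\rho\beta\,\la z,X\ra\,|X|^2 .
\end{equation*}
Since $z\ne0$, this is condition (1). So the singularity is of type $D_4^+$.

The three entries of $\hat Y$ have independent differentials at $(\tau,v_0)$.
We can therefore choose coordinates with
\begin{equation*}
\hat Y=\begin{pmatrix}w_1-w_3&w_2\\ w_2&-w_1-w_3\end{pmatrix}.
\end{equation*}
The eigenvalues are $-w_3\pm\sqrt{w_1^2+w_2^2}$. By \eqref{yab} and $\beta>0$,
the larger is $y_{i-1}$ and the smaller is $y_i$. This gives the equations of
$\tilde K_{i-1}$ and $\tilde K_i$. Finally, $\partial C_i^+$ is the submanifold
$\{\ell_1=\ell_2=0\}$ of the proof of Lemma~\ref{lem:double}, and the graph of
$r_i$ over it is the submanifold $\{w_1=w_2=w_3=0\}$. The tangent space of the
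latter meets $\R\partial_t\oplus E$ only in $0$. So this submanifold is the
graph of a smooth function, and $f$ restricts to an immersion on it.
\end{proof}

Together with Theorem~\ref{thm:loci}, this proves D.

\end{document}
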